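\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\textdef}[1]{\textit{\textbf{#1}}}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sub}{\mathsf{Sub}}
\renewcommand{\L}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}

\title[Exact conditions for Jordan--H\"older theorems]{Exact conditions for Jordan--H\"older theorems of arbitrary cardinality in lattices and abelian categories}
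\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 06C05, 18E10. Secondary: 06C10, 13E05, 16D10.}

\begin{document}

\begin{abstract}
Hanson and Rock proved a Jordan--H\"older theorem for maximal chains of any cardinality in modular lattices satisfying (AB5) and (AB5$^*$). We replace this sufficient condition by conditions which are necessary and sufficient. Our main result applies to any module over any ring. It states that composition multiplicities, counted in $\N\cup\{\infty\}$, are well defined in all subquotients if and only if every submodule is a sum of finitely generated modules which each have only one simple quotient up to isomorphism. For countable modules this is an exact criterion for the uniqueness of composition factors in all subquotients. In locally noetherian Grothendieck categories we give an exact criterion with no restriction on cardinality. We also determine the complete lattices, modular or not, in which all maximal chains are up-down perspective. Finally, we compute the least and greatest multiplicity of each simple module in an arbitrary module over a commutative noetherian ring.
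\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Jordan--H\"older Theorem attaches a multiset of simple objects to each object of finite length. Birkhoff \cite{Bir} extended it to well-ordered ascending series, and observed that it fails for descending ones: the series $\Z\supset p\Z\supset p^2\Z\supset\cdots$ has different factors for different primes $p$. More recently, Hanson and Rock \cite{HR} studied composition series of arbitrary order type, which are the maximal chains in a complete lattice of subobjects. They call a complete modular lattice \emph{weakly Jordan--H\"older--Schreier}, or \emph{weakly JHS}, if it satisfies the lattice forms of Grothendieck's axioms (AB5) and (AB5$^*$). Their main theorem \cite[Theorem~2]{HR} has two parts. First, any two maximal chains in a weakly JHS lattice are up-down perspective, by a unique bijection. Second, any two composition series of a weakly JHS object have the same factors.

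In this paper, we ask exactly when these conclusions hold. The two parts have different answers. For modules, the hypothesis of \cite{HR} is necessary for the first conclusion. It is far from necessary for the second, which is governed instead by the supply of finitely generated subobjects having a single simple quotient up to isomorphism.

\subsection{Motivation}

Many familiar modules fail (AB5$^*$), a vector space of dimension $\aleph_0$ among them. It is nevertheless easy to see that each composition series of this space has exactly $\aleph_0$ factors. We would like a theorem which accounts for such examples, and also for the failure of uniqueness in $\Z$.

Call an object \textdef{JH} if every simple object has the same multiplicity in all of its composition series. Call it \textdef{coarsely JH} if this holds once all infinite cardinals are identified. We add the word \textdef{hereditarily} when every subquotient has the property. Weakly JHS objects are hereditarily JH, and the hereditarily JH objects form the largest class closed under subquotients on which the Jordan--H\"older Theorem is true. It is reasonable to insist on closure under subquotients, because every module is a direct summand of a JH module (Remark~\ref{rem:summand}).

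\subsection{Organization and Main Results}

Section~\ref{sec:background} fixes terminology and collects some counting lemmas. As in \cite{HR}, maximal chains are also called \emph{prime chains}. In Section~\ref{sec:persp}, we characterize up-down perspectivity by three conditions on cover relations (Definition~\ref{def:C}).

\begin{thm}[Theorems~\ref{thm:persp} and~\ref{thm:converse}]\label{intro:persp}\
\begin{enumerate}
\item Let $\L$ be any complete lattice. Its prime chains are pairwise up-down perspective if and only if every cover satisfies (C1), (C2), and (C3). The bijections inducing the perspectivities are then unique. If $\L$ is weakly atomic, these conditions force $\L$ to be semimodular and (AB5$^*$).
\item Let $X$ be an object whose lattice of subobjects is algebraic, for example a module. Its composition series are pairwise up-down perspective if and only if $X$ is weakly JHS. If all multiplicities in some composition series are finite, then $X$ is JH if and only if it is weakly JHS.
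\end{enumerate}
\end{thm}

The lattices in (1) need be neither modular nor (AB5); see Example~\ref{ex:intervals}.

Section~\ref{sec:main} contains our main result. We call an object \textdef{monotypic} if it is finitely generated and all of its simple quotients are isomorphic. A lattice-theoretic version of the following statement, which treats one simple object at a time, is included in Theorem~\ref{thm:main}.

\begin{thm}[Theorem~\ref{thm:main}, simplified]\label{intro:main}
Let $X$ be an object whose lattice of subobjects is algebraic. The following are equivalent.
\begin{enumerate}
\item $X$ is hereditarily coarsely JH.
\item Every subobject of $X$ is a sum of monotypic subobjects.
\end{enumerate}
If no simple object occurs uncountably often in a composition series of $X$, for example if $X$ is a countable module, then these conditions hold if and only if $X$ is hereditarily JH.
\end{thm}

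In particular, all left modules over a ring $R$ are coarsely JH if and only if $R$ is a sum of monotypic left ideals (Corollary~\ref{cor:category}). Every semiperfect ring has this property.

In Section~\ref{sec:infinite}, we distinguish between infinite cardinals. We first extend the second part of \cite[Theorem~2]{HR} to countable ascending unions of weakly JHS objects (Corollary~\ref{cor:union}). We then settle the locally noetherian case. Here $\ell_S(Y)$ denotes the supremum of the multiplicities of $S$ in the composition series of $Y$.

\begin{thm}[Theorem~\ref{thm:noeth}]\label{intro:noeth}
For an object $X$ of a locally noetherian Grothendieck category, the following are equivalent.
\begin{enumerate}
\item $X$ is hereditarily JH.
\item $\ell_S(Y/\bigcap_i Y_i)\le\sum_i\ell_S(Y/Y_i)$ for every simple $S$ and all subobjects $Y_i\subseteq Y\subseteq X$.
\item Every noetherian subquotient of $X$ is JH, and no subquotient of $X$ is an uncountable direct sum of copies of one simple object.
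\end{enumerate}
\end{thm}

When noetherian objects have only countable multiplicities, Theorem~\ref{intro:main} decides the first half of (3). For instance, an abelian group is hereditarily JH if and only if it is a countable torsion group.

Section~\ref{sec:examples} contains examples. We show that a persistence module over a poset is hereditarily JH exactly when it is pointwise of countable dimension. Over commutative noetherian rings we can also decide whether a single module is JH, without reference to its subquotients.

\begin{thm}[Theorem~\ref{thm:comm}]\label{intro:comm}
Let $M$ be any module over a commutative noetherian ring $R$, and let $\fm$ be a maximal ideal. Let $M(\fm)$ be the submodule of elements which vanish in the localization at every other maximal ideal.
\begin{enumerate}
\item The least multiplicity of $R/\fm$ in a composition series of $M$ is the length of $M(\fm)$ if this is finite. Otherwise it is the least infinite $\lambda$ such that $M(\fm)$ embeds in $E(R/\fm)^\lambda$.
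\item The greatest multiplicity is the length of $M_\fm$ over $R_\fm$ if this is finite. Otherwise it is the least infinite $\lambda$ such that $M_\fm$ is generated over $R_\fm$ by at most $\lambda$ elements.
\end{enumerate}
Thus $M$ is JH if and only if these two cardinals agree for every $\fm$.
\end{thm}

\begin{remark}
We do not obtain an exact criterion for being hereditarily JH when an object has uncountable multiplicities and is not locally noetherian. Example~\ref{ex:nonnoeth} shows that condition (3) of Theorem~\ref{intro:noeth} does not suffice there. Example~\ref{ex:cocountable} shows that ``algebraic'' cannot be weakened to (AB5) in the lattice form of Theorem~\ref{intro:main}.
\end{remark}

\subsection{Related work}

The well-ordered ascending theory for modules is written out in \cite{Sha}. For semimodular lattices of finite length, the perspective form of the Jordan--H\"older Theorem and its uniqueness statement are found in \cite{GN,CS}; see also \cite{Pat}. There is an older lattice-theoretic literature as well, including \cite{Liv}. In particular, Ko\v{r}\'inek \cite{Kor} studied which lattices with finite chains satisfy the theorem with respect to ``simple similarity'' of quotients, and Vilhelm \cite{Vil} relaxed the finiteness assumption. Theorem~\ref{intro:persp}(1), whose proof is elementary, belongs to this line of work. We claim no priority for the sufficiency of semimodularity combined with continuity.

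Theorems~\ref{intro:main}--\ref{intro:comm} cover situations in which no matching by perspectivity exists, and to our knowledge they are new. The key step, Proposition~\ref{prop:key}, is analogous to the classical fact that a continuous lattice which is not algebraic contains a nontrivial connected chain. That fact rests on Koch's arc theorem; see \cite[Chapter~VI]{G+}. Our argument is direct. Its ``closed'' elements were suggested by the role of local indicability in the Burns--Hale theorem on orderable groups \cite{BH}.

\section{Background}\label{sec:background}

Throughout, $\L$ is a complete lattice with bounds $\hat0$ and $\hat1$. An object $X$ is always an object of a well-powered abelian category whose lattice of subobjects $\Sub(X)$ is complete. This lattice is modular, and its segments correspond to the subquotients of $X$. Lattice properties are attributed to $X$ when they hold in $\Sub(X)$. Finite sets count as countable.

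\subsection{Lattices and chains}

We write $a\prec b$, and call the segment $[a,b]$ a \textdef{cover}, if it has exactly two elements. The lattice $\L$ is \textdef{weakly atomic} if every segment $[x,y]$ with $x<y$ contains a cover. It is \textdef{semimodular} if $a\prec b$ implies that $a\vee x=b\vee x$ or $a\vee x\prec b\vee x$, for each $x$. It is \textdef{(AB5)} if
\[
x\wedge\bigvee D=\bigvee_{d\in D}(x\wedge d)
\]
for all $x$ and all directed sets $D$, and \textdef{(AB5$^*$)} if the dual holds. It is standard that these two conditions need only be tested on nonempty chains $D$.

An element $f$ is \textdef{compact} if $f\le\bigvee D$, with $D$ directed, implies $f\le d$ for some $d\in D$. Compact subobjects are called \textdef{finitely generated}. The lattice is \textdef{algebraic} if every element is a join of compact elements. Algebraic lattices are (AB5) and weakly atomic \cite[Chapter~2]{CD}. The lattice $\Sub(X)$ is algebraic whenever $X$ lies in a locally finitely generated Grothendieck category.

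A \textdef{jump} of a chain $\Delta$ is a segment $[u,v]$, where $u<v$ are consecutive elements of $\Delta$. A chain is \textdef{bicomplete} if it contains the join and meet of each of its nonempty subsets. A \textdef{prime chain} of $[x,y]$ is a bicomplete chain with least element $x$ and greatest element $y$ whose jumps are covers. By \cite[Theorem~1]{HR}, prime chains and maximal chains coincide, so every chain extends to a prime chain. A \textdef{composition series} of $X$ is a prime chain of $\Sub(X)$. Its factors are the quotients $V/U$ given by its jumps $[U,V]$.

\begin{remark}\label{rem:elements}
In a composition series of a module, each nonzero element $x$ lies in $V\setminus U$ for exactly one jump $[U,V]$. Indeed, take $U$ to be the union of the terms omitting $x$, and $V$ to be the intersection of the others. Thus there is a jump between any two distinct terms, and a countable module has only countably many jumps in each series.
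\end{remark}

\subsection{Types and multiplicities}

In this subsection, $\L$ is modular. The segments $[x\wedge y,x]$ and $[y,x\vee y]$ are called \textdef{transposes} of one another. The map $w\mapsto w\vee y$ is an isomorphism between them, and it carries each subsegment to a transpose of that subsegment.

\begin{lemma}\label{lem:dichotomy}
Let $u\prec v$ and $y\in\L$. If $v\le u\vee y$, then $[u\wedge y,v\wedge y]$ is a transpose of $[u,v]$. Otherwise $u\wedge y=v\wedge y$, and $[u\vee y,v\vee y]$ is a transpose of $[u,v]$.
\end{lemma}

\begin{proof}
The element $v\wedge(u\vee y)=u\vee(v\wedge y)$ equals $v$ in the first case and $u$ in the second.
\end{proof}

\begin{definition}
A \textdef{type} is a set $\fS$ of covers which is closed under transposition. For a chain $\Delta$, let $m_\fS(\Delta)$ be the cardinality of the set of jumps of $\Delta$ lying in $\fS$. For a segment $I$, put
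\[
\mu_\fS(I)=\min_\Delta m_\fS(\Delta),\qquad \ell_\fS(I)=\sup_\Delta m_\fS(\Delta),
\]
where $\Delta$ runs over the prime chains of $I$. We call $I$ \textdef{free} if $\ell_\fS(I)=0$, that is, if $I$ contains no cover in $\fS$. We drop the subscript when $\fS$ is fixed.
\end{definition}

For a simple object $S$, the covers $[U,V]$ in $\Sub(X)$ with $V/U\cong S$ form a type. We write $\mu_S$ and $\ell_S$ for the associated invariants. Thus $X$ is JH if and only if $\mu_S(X)=\ell_S(X)$ for all $S$. In the language of \cite{HR}, this says that the composition series of $X$ are pairwise subfactor equivalent.

\begin{lemma}\label{lem:count}
Fix a type $\fS$.
\begin{enumerate}
\item Transposed segments have the same $\mu$ and the same $\ell$.
\item If $x\le y\le z$, then $\ell[x,z]=\ell[x,y]+\ell[y,z]$.
\item If $\Delta$ is a bicomplete chain from $x$ to $y$, then $\mu[x,y]\le\sum_J\mu(J)$, where $J$ runs over the jumps of $\Delta$.
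\item Given a nonempty family of elements $y_i\le x$, there are $w_i\in[y_i,x]$ such that
\[
\mu\Big[\bigwedge_i y_i,\,x\Big]\le\sum_i\mu[y_i,w_i]\le\sum_i\ell[y_i,x].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) is immediate. In (2), concatenating prime chains gives the inequality $\ge$. Conversely, let $\Delta$ be a prime chain of $[x,z]$. By Lemma~\ref{lem:dichotomy}, each jump of $\Delta$ transposes to a cover in one of the chains $y\wedge\Delta$ and $y\vee\Delta$. Distinct jumps give distinct covers by monotonicity. Extending these two chains to prime chains of $[x,y]$ and $[y,z]$ gives $m(\Delta)\le\ell[x,y]+\ell[y,z]$.

(3) In each jump $J$, choose a prime chain attaining $\mu(J)$. Extend the union of these chains and $\Delta$ to a prime chain $\Gamma$ of $[x,y]$. By maximality, $\Gamma\cap J$ is the chain chosen in $J$. Every jump $[u,v]$ of $\Gamma$ lies in a jump of $\Delta$, namely the one from $\bigvee\{c\in\Delta\mid c\le u\}$ to $\bigwedge\{c\in\Delta\mid c\ge v\}$. Hence $m(\Gamma)=\sum_J\mu(J)$.

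(4) Index the family by the ordinals $\alpha<\tau$, and put $z_\alpha=x\wedge\bigwedge_{\beta<\alpha}y_\beta$ for $\alpha\le\tau$. At a limit ordinal, $z_\alpha$ is the meet of the earlier terms. So the $z_\alpha$ form a bicomplete chain, each of whose jumps has the form $[z_{\alpha+1},z_\alpha]$. This segment is a transpose of $[y_\alpha,w_\alpha]$, where $w_\alpha=y_\alpha\vee z_\alpha$. Now apply (1)--(3).
\end{proof}

\begin{lemma}\label{lem:restrict}
Suppose $\L$ is (AB5). Fix a type $\fS$ and a prime chain $\Delta$ of $\L$. For $y\in\L$, let $J(y)$ be the set of jumps $[u,v]\in\fS$ of $\Delta$ with $v\le u\vee y$.
\begin{enumerate}
\item The chain $y\wedge\Delta$ is a prime chain of $[\hat0,y]$, and $m(y\wedge\Delta)=|J(y)|$. In particular, $\mu[\hat0,y]\le\mu(\L)$.
\item If $D$ is directed and $[\bigvee D,\hat1]$ is free, then every jump of $\Delta$ in $\fS$ lies in $J(d)$ for some $d\in D$.
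\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map $c\mapsto y\wedge c$ preserves joins and meets of nonempty subsets of $\Delta$, so its image is bicomplete. Given a jump $[p,q]$ of the image, there is a greatest $u\in\Delta$ mapping to $p$ and a least $v\in\Delta$ mapping to $q$. Then $[u,v]$ is a jump of $\Delta$. So the jumps of $y\wedge\Delta$ correspond bijectively to the jumps $[u,v]$ of $\Delta$ with $y\wedge u\ne y\wedge v$. By Lemma~\ref{lem:dichotomy}, these are the jumps with $v\le u\vee y$, and corresponding jumps are transposes.

(2) Let $[u,v]\in\fS$. By freeness and Lemma~\ref{lem:dichotomy}, we have $v\le u\vee\bigvee D$. Then (AB5) gives $v=\bigvee_{d\in D}\big(v\wedge(u\vee d)\big)$. Each term is $u$ or $v$, so some term is $v$.
\end{proof}

\section{Up-Down Perspectivity in Complete Lattices}\label{sec:persp}

In this section, we prove Theorem~\ref{intro:persp}. Modularity is assumed only where stated.

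\subsection{A criterion in terms of covers}

Two covers $[a,b]$ and $[u,v]$ are \textdef{up-down perspective} if
\[
a\vee v=b\vee u\ne a\vee u.
\]
This is a symmetric relation. In a modular lattice it agrees with the relation used in \cite{HR}, by \cite[Lemma~2.3.3]{HR}. Two prime chains are \textdef{up-down perspective} if some bijection between their jumps pairs each jump with one that is up-down perspective to it.

\begin{definition}\label{def:C}
For a cover $a\prec b$, let $U(a,b)=\{x\in\L\mid b\le a\vee x\}$. We consider the following conditions.
\begin{enumerate}[label=(C\arabic*)]
\item The complement of $U(a,b)$ is closed under joins of nonempty chains.
\item The set $U(a,b)$ is closed under meets of nonempty chains.
\item If $u\prec v$ with $u\notin U(a,b)$ and $v\in U(a,b)$, then $v\le b\vee u$.
\end{enumerate}
\end{definition}

The set $U(a,b)$ is upward closed, contains $\hat1$, and omits $\hat0$. A cover $[u,v]$ is up-down perspective to $[a,b]$ exactly when it satisfies both the hypothesis and the conclusion of (C3).

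\begin{theorem}\label{thm:persp}
Let $\L$ be a complete lattice.
\begin{enumerate}
\item The prime chains of $\L$ are pairwise up-down perspective if and only if every cover satisfies (C1)--(C3). The bijection between the jumps of two given prime chains is then unique.
\item These conditions hold if $\L$ is semimodular, (AB5), and (AB5$^*$).
\item If $\L$ is weakly atomic, they hold if and only if $\L$ is semimodular and (AB5$^*$) and every cover satisfies (C1).
\item If $\L$ is weakly atomic and modular, they hold if and only if $\L$ is weakly JHS.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $a\prec b$ and $U=U(a,b)$. A chain has at most one jump $[u,v]$ with $u\notin U$ and $v\in U$, and so at most one jump perspective to $[a,b]$. By symmetry, perspectivity is a partial bijection between the jumps of any two prime chains. This proves uniqueness. Every cover is a jump of some prime chain. It therefore remains to show that $[a,b]$ satisfies (C1)--(C3) if and only if it is perspective to a jump of every prime chain $\Gamma$.

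Assume (C1)--(C3), and put $u=\bigvee(\Gamma\setminus U)$ and $v=\bigwedge(\Gamma\cap U)$. Then $u\notin U$ and $v\in U$, so $[u,v]$ is a jump of $\Gamma$. It is perspective to $[a,b]$ by (C3).

Conversely, extend a nonempty chain $D$ to a prime chain, and let $[u,v]$ be its jump perspective to $[a,b]$. If $D\cap U=\emptyset$, then $\bigvee D\le u$, which gives (C1). If $D\subseteq U$, then $\bigwedge D\ge v$, which gives (C2). Taking $D$ to be a cover as in the hypothesis of (C3) gives (C3).

(2) Condition (C1) follows from (AB5) as in the proof of Lemma~\ref{lem:restrict}(2), and (C2) is immediate from (AB5$^*$). In the situation of (C3) we have $a\vee u<b\vee u\le a\vee v$. Semimodularity gives $a\vee u\prec a\vee v$, so $b\vee u=a\vee v\ge v$.

(3) Sufficiency follows from the proof of (2). Conversely, assume (C1)--(C3) for all covers. If semimodularity fails, there are $a\prec b$ and $x,y$ with $a\vee x<y<b\vee x$. Choose $a\vee x\le c\prec d\le y$. Then $a\notin U(c,d)$ and $b\in U(c,d)$. By (C3), $b\le d\vee a\le y$, a contradiction.

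If (AB5$^*$) fails for $x$ and a chain $D$, choose
\[
x\vee\bigwedge D\le a\prec b\le\bigwedge_{d\in D}(x\vee d).
\]
Then $D\subseteq U(a,b)$ and $\bigwedge D\notin U(a,b)$, contradicting (C2).

(4) Modular lattices are semimodular, so it remains to deduce (AB5) from (C1). If (AB5) fails for $x$ and a chain $D$, choose $\bigvee_{d\in D}(x\wedge d)\le a\prec b\le x\wedge\bigvee D$. By (C1), $b\le a\vee d$ for some $d\in D$. Then $b\le x\wedge(a\vee d)=a\vee(x\wedge d)=a$, a contradiction.
\end{proof}

\begin{example}\label{ex:intervals}
Let $\L$ consist of the convex subsets of $\R$, ordered by reverse inclusion. A cover removes a single point $p$, and the associated set $U$ consists of the convex sets omitting $p$. Joins of chains are intersections and meets of chains are unions, so (C1) and (C2) hold. A cover as in (C3) must also remove $p$, so (C3) holds. The sets $\emptyset$, $\{0\}$, $[0,1]$, $\{2\}$, $[0,2]$ form a pentagon, so $\L$ is not modular. The element $\{0\}$ and the chain $\{[n,\infty)\mid n\in\N\}$ show that $\L$ is not (AB5).
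\end{example}

\subsection{Finite multiplicities}

When the multiplicities are finite, a numerical agreement between composition series forces a perspectivity.

\begin{lemma}\label{lem:finite}
Let $\L$ be modular, and let $\fS$ be a type with $\mu(\L)=\ell(\L)<\aleph_0$. Then every cover in $\fS$ is up-down perspective to a jump of every prime chain $\Delta$.
\end{lemma}

\begin{proof}
Consider the finite chain formed by $\hat0$, $\hat1$, and the endpoints of the jumps of $\Delta$ in $\fS$. These jumps already account for $\ell(\L)$, so the other jumps of the finite chain are free by Lemma~\ref{lem:count}(2).

Let $[a,b]\in\fS$, and take consecutive elements $x\notin U(a,b)$ and $y\in U(a,b)$ of the finite chain. By Lemma~\ref{lem:dichotomy}, $[a\vee x,b\vee x]$ belongs to $\fS$. It lies in $[a\vee x,a\vee y]$, which is a transpose of the subsegment $[y\wedge(a\vee x),y]$ of $[x,y]$. So $[x,y]$ is not free, and hence is a jump of $\Delta$. Modularity implies (C3), so this jump is perspective to $[a,b]$.
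\end{proof}

\begin{theorem}\label{thm:converse}
Suppose $\Sub(X)$ is weakly atomic. The composition series of $X$ are pairwise up-down perspective if and only if $X$ is weakly JHS. If all multiplicities in some composition series are finite, then these conditions hold if and only if $X$ is JH.
\end{theorem}

\begin{proof}
The first statement is Theorem~\ref{thm:persp}(4). Up-down perspective covers have a common transpose and hence isomorphic quotients, so these conditions imply that $X$ is JH. For the converse, apply Lemma~\ref{lem:finite} to each simple object. It shows that the partial bijection in the proof of Theorem~\ref{thm:persp}(1) is a bijection.
\end{proof}

\section{Monotypic Elements and the Main Theorem}\label{sec:main}

In this section, we prove Theorem~\ref{intro:main}. We assume that $\L$ is modular and fix a type $\fS$.

\begin{definition}
An element $f\in\L$ is \textdef{$\fS$-monotypic} if it is compact and every cover of the form $[c,f]$ belongs to $\fS$. The type $\fS$ is \textdef{unavoidable} if every segment $I$ with $\mu(I)=0$ is free.
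\end{definition}

\subsection{Constructing monotypic elements}

Our aim is to produce monotypic elements from the assumption that $\fS$ is unavoidable.

\begin{lemma}\label{lem:core}
Suppose $\fS$ is unavoidable. For each $x\in\L$, there is a least element $x^\circ\le x$ such that $[x^\circ,x]$ is free. The map $x\mapsto x^\circ$ preserves arbitrary joins, and in particular is order-preserving.
\end{lemma}

\begin{proof}
Let $x^\circ$ be the meet of all $y\le x$ with $[y,x]$ free. Lemma~\ref{lem:count}(4) gives $\mu[x^\circ,x]=0$, so $[x^\circ,x]$ is free. The hypotheses are self-dual, so for each $y$ there is also a greatest $y^\bullet\ge y$ with $[y,y^\bullet]$ free. Now
\[
x^\circ\le y\iff[x\wedge y,x]\text{ is free}\iff[y,x\vee y]\text{ is free}\iff x\le y^\bullet.
\]
Thus $x\mapsto x^\circ$ is a left adjoint, and so it preserves joins.
\end{proof}

A compact element with $f=f^\circ$ is $\fS$-monotypic, since no cover $[c,f]$ is then free. The difficulty is that there is no evident reason for $g^\circ$ to be compact when $g$ is. The next result shows that there are nevertheless enough compact fixed points.

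\begin{proposition}\label{prop:key}
Suppose $\L$ is algebraic and $\fS$ is unavoidable. Let $b\in\L$, and let $s$ be the join of all compact $f\le b$ with $f=f^\circ$. Then $[s,b]$ is free.
\end{proposition}

\begin{proof}
All elements in this proof lie in $[\hat0,b]$. For such an element $x$, put
\[
F(x)=\{f\le b\mid f\text{ is compact and }f\le x\vee f^\circ\},\qquad \overline{x}=\bigvee F(x).
\]
By Lemma~\ref{lem:core}, $F(x)$ is closed under finite joins, and so is directed. It contains every compact element below $x$, so $x\le\overline x$. The map $x\mapsto\overline{x}$ is order-preserving and sends $\hat0$ to $s$. Call $c$ \emph{closed} if $\overline c=c$.

We first show that $\overline x$ is closed. Let $g\in F(\overline x)$. By compactness, $g\le f\vee g^\circ$ for some $f\in F(x)$. Then
\[
f\vee g\le x\vee f^\circ\vee g^\circ=x\vee(f\vee g)^\circ.
\]
Hence $f\vee g\in F(x)$ and $g\le\overline x$. It follows that $\overline x$ is the least closed element above $x$.

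A meet of closed elements is closed, by monotonicity. So is the join of a nonempty chain $D$ of closed elements, because compactness gives $F(\bigvee D)=\bigcup_{d\in D}F(d)$. Let $\Delta$ be a maximal chain in the poset of closed elements. Its least element is $s$ and its greatest is $b$. The meet or join of a nonempty subset of $\Delta$ is closed and is comparable with every element of $\Delta$. Therefore $\Delta$ is bicomplete.

We claim that every jump $[c,c']$ of $\Delta$ is free. Suppose not, so that $(c')^\circ\not\le c$. By Lemma~\ref{lem:core}, there is a compact $g\le c'$ with $g^\circ\not\le c$. Choose a compact $f\le g^\circ$ with $f\not\le c$. The element $\overline{c\vee f}$ is closed and satisfies $c<\overline{c\vee f}\le c'$. By the maximality of $\Delta$, it equals $c'$. Since $g$ is compact, there is $h\in F(c\vee f)$ with $g\le h$. But then $f\le g^\circ\le h^\circ$, and so
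\[
h\le c\vee f\vee h^\circ=c\vee h^\circ.
\]
As $c$ is closed, this gives $f\le h\le c$, a contradiction. This proves the claim.

Lemma~\ref{lem:count}(3) now gives $\mu[s,b]=0$. Since $\fS$ is unavoidable, $[s,b]$ is free.
\end{proof}

\subsection{The characterization}

We can now prove our main result.

\begin{theorem}[Theorem~\ref{intro:main}]\label{thm:main}\
\begin{enumerate}
\item Let $\fS$ be a type in a complete modular lattice $\L$, and consider the following conditions.
\begin{enumerate}
\item In each segment, either all prime chains have the same finite value of $m_\fS$, or all have an infinite value.
\item $\fS$ is unavoidable.
\item For each $[a,b]\in\fS$, there is an $\fS$-monotypic element $f\le b$ with $f\not\le a$.
\end{enumerate}
Then (c)$\implies$(b)$\iff$(a). If $\L$ is algebraic, all three are equivalent.
\item Suppose $\Sub(X)$ is algebraic. Then $X$ is hereditarily coarsely JH if and only if every subobject of $X$ is a sum of monotypic subobjects. If $\ell_S(X)\le\aleph_0$ for every simple $S$, these conditions hold if and only if $X$ is hereditarily JH.
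\end{enumerate}
\end{theorem}

\begin{proof}
(1) The implication (a)$\implies$(b) is clear.

(b)$\implies$(a): Suppose a prime chain of a segment $I$ has exactly $n<\aleph_0$ jumps in $\fS$. These separate the rest of the chain into prime chains of $n+1$ possibly trivial segments. Each of these segments has $\mu=0$, and so is free. Lemma~\ref{lem:count}(2) gives $\ell(I)=n$. Hence every prime chain of $I$ has a finite value of $m_\fS$, and the same argument shows that this value is $\ell(I)$.

(c)$\implies$(b): Suppose $[x,y]$ contains $[a,b]\in\fS$, and choose $f$ as in (c). Then $f\le y$ and $f\not\le x$. Given a prime chain $\Delta$ of $[x,y]$, put
\[
u=\bigvee\{c\in\Delta\mid f\not\le c\},\qquad v=\bigwedge\{c\in\Delta\mid f\le c\}.
\]
We have $f\le v$, and $f\not\le u$ by compactness. So $[u,v]$ is a jump of $\Delta$ and $v=u\vee f$. Its transpose $[f\wedge u,f]$ is a cover, which lies in $\fS$ because $f$ is $\fS$-monotypic. Thus $[u,v]\in\fS$, and $\mu[x,y]>0$.

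(b)$\implies$(c), for $\L$ algebraic: Let $[a,b]\in\fS$, and let $s$ be as in Proposition~\ref{prop:key}. Since $[s,b]$ is free, we have $s\not\le a$. So some compact $f=f^\circ\le b$ satisfies $f\not\le a$, and this $f$ is $\fS$-monotypic.

(2) The object $X$ is hereditarily coarsely JH exactly when (a), or equivalently (c), holds for the type of every simple object. Suppose this is so. Let $Y\subseteq X$, and let $Y'$ be the sum of the monotypic subobjects of $Y$. If $Y'\ne Y$, weak atomicity gives a cover in $[Y',Y]$, and this cover violates (c). Hence $Y'=Y$.

Conversely, suppose every subobject is a sum of monotypic ones, and let $A\subseteq B\subseteq X$ with $B/A\cong S$ simple. Some monotypic $F\subseteq B$ is not contained in $A$. Then $F/(F\cap A)\cong S$, so all simple quotients of $F$ are isomorphic to $S$. This is (c).

For the last statement, Lemma~\ref{lem:count}(2) shows that $\aleph_0$ is the only infinite multiplicity which can occur in a subquotient of $X$.
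\end{proof}

\begin{remark}
A weakly JHS lattice satisfies a strong form of (c). Given $a\prec b$, Zorn's lemma and (AB5$^*$) give a minimal $f$ with $a\vee f=b$. Every element strictly below $f$ lies below $f\wedge a$. So $f$ has a unique lower cover, and $f$ is compact by (AB5). Theorem~\ref{thm:main} isolates the part of this property which multiplicities detect.
\end{remark}

\begin{corollary}\label{cor:category}
Every object of a locally finitely generated Grothendieck category is coarsely JH if and only if the category has a generating set of monotypic objects. In particular, every left module over a ring $R$ is coarsely JH if and only if $R$ is a sum of monotypic left ideals.
\end{corollary}

\begin{proof}
Quotients of monotypic objects are monotypic. So if there is such a generating set, then every object is a sum of monotypic subobjects, and Theorem~\ref{thm:main}(2) applies. Conversely, the same theorem expresses a generator as a sum of monotypic subobjects, and these form a generating set.
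\end{proof}

For example, a semiperfect ring is a direct sum of local left ideals, and these are monotypic. The corollary also applies to any ring with only one simple module up to isomorphism.

\section{Infinite Multiplicities}\label{sec:infinite}

In this section, we compare infinite multiplicities as cardinals and prove Theorem~\ref{intro:noeth}.

\subsection{Countable unions and semisimple objects}

\begin{proposition}\label{prop:union}
Let $\L$ be modular and (AB5), and let $\fS$ be a type. Suppose $y_0\le y_1\le\cdots$ and $[\bigvee_n y_n,\hat1]$ is free. Then $m(\Delta)=\sup_n m(y_n\wedge\Delta)$ for every prime chain $\Delta$. In particular, if $\mu[\hat0,y_n]=\ell[\hat0,y_n]$ for all $n$, then $\mu(\L)=\ell(\L)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:restrict}, the set of jumps of $\Delta$ in $\fS$ is the union of the ascending sequence of sets $J(y_n)$, and $|J(y_n)|=m(y_n\wedge\Delta)$. The cardinality of a countable ascending union is the supremum of the cardinalities of its terms.
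\end{proof}

\begin{corollary}\label{cor:union}
Let $X$ be an (AB5) object which is the sum of subobjects $X_0\subseteq X_1\subseteq\cdots$. If each $X_n$ is hereditarily JH, for example weakly JHS, then $X$ is hereditarily JH.
\end{corollary}

\begin{proof}
By (AB5), a subquotient $B/A$ is the sum of the subobjects $((X_n\cap B)+A)/A$. Each is isomorphic to a subquotient of $X_n$, so Proposition~\ref{prop:union} applies.
\end{proof}

The next result shows that the sequence cannot be replaced by a chain of length $\omega_1$. It refines the example in \cite[Section~6.4]{HR}. Like that example, it uses the Erd\H{o}s--Kaplansky theorem: $\dim D^\lambda=|D|^\lambda$ for a division ring $D$ and an infinite cardinal $\lambda$ \cite[Chapter~IX]{Jac}.

\begin{proposition}\label{prop:semisimple}
Let $S$ be a simple object of a Grothendieck category, let $D=\End(S)$, and let $\kappa$ be infinite. The direct sum $S^{(\kappa)}$ has a composition series with exactly $\lambda$ factors if and only if $\aleph_0\le\lambda\le\kappa\le|D|^\lambda$. Hence it is JH if and only if $\kappa=\aleph_0$ or $\kappa$ is a strong limit cardinal greater than $|D|$.
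\end{proposition}

\begin{proof}
The functor $\Hom(S,-)$ identifies $\Sub(S^{(\kappa)})$ with the subspace lattice of a $D$-vector space $W$ of dimension $\kappa$. Consider a composition series of $W$ with $\lambda$ jumps. For each jump $[U,V]$, choose a vector in $V\setminus U$ and a linear functional on $W$ which vanishes on $U$ but not on $V$. The vectors are independent, so $\lambda\le\kappa$. The functionals embed $W$ in $D^\lambda$, by Remark~\ref{rem:elements}. So $\lambda$ is infinite and $\kappa\le|D|^\lambda$.

Conversely, given these inequalities, we may take $D^{(\lambda)}\subseteq W\subseteq D^\lambda$. For $\alpha\le\lambda$, let $W_\alpha$ consist of the vectors of $W$ whose coordinates of index less than $\alpha$ vanish. These subspaces form a composition series with $\lambda$ jumps.

Finally, for uncountable $\kappa$, we have $|D|^\lambda<\kappa$ for all infinite $\lambda<\kappa$ exactly when $\kappa$ is a strong limit cardinal greater than $|D|$.
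\end{proof}

\begin{remark}\label{rem:summand}
Let $M$ be an $R$-module, and let $\kappa>|R|+|M|$ be an uncountable strong limit cardinal. Put $N=M\oplus\bigoplus_S S^{(\kappa)}$, with $S$ running over the simple modules up to isomorphism. Lemma~\ref{lem:restrict}(1) and Proposition~\ref{prop:semisimple} give $\kappa\le\mu_S(N)\le\ell_S(N)\le|N|\le\kappa$. So every module is a direct summand of a JH module. Note also that $\Q^{(\aleph_\omega)}$ is a JH vector space exactly when $\aleph_\omega$ is a strong limit cardinal, a statement independent of ZFC.
\end{remark}

\subsection{Locally noetherian categories}

Let $X$ be an object of a locally noetherian Grothendieck category. The following is an application of the standard pressing-down method. We use Fodor's lemma \cite[Theorem~8.7]{Jech} in this form: a function $\phi$ on the nonzero countable limit ordinals with $\phi(\alpha)<\alpha$ is constant on an uncountable set.

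\begin{lemma}\label{lem:fodor}
Let $S$ be simple, and suppose $S^{(\aleph_1)}$ is not a subquotient of $X$. Then there are noetherian subobjects $Y_0\subseteq Y_1\subseteq\cdots$ such that $\ell_S(X/\sum_nY_n)=0$.
\end{lemma}

\begin{proof}
Suppose not. We construct noetherian subobjects $N_\alpha$ for $\alpha<\omega_1$. Given $X_\alpha=\sum_{\beta<\alpha}N_\beta$, there are $X_\alpha\subseteq A\subseteq B$ with $B/A\cong S$. Choose a noetherian $N_\alpha\subseteq B$ not contained in $A$. Then $S$ is a quotient of $N_\alpha/(N_\alpha\cap X_\alpha)$.

If $\alpha$ is a nonzero limit ordinal, the finitely generated object $N_\alpha\cap X_\alpha$ lies in $X_\beta$ for some $\beta<\alpha$. By Fodor's lemma, a single $\beta$ serves for all $\alpha$ in an uncountable set $T$. For $\alpha\in T$, modularity gives $(N_\alpha+X_\beta)\cap X_\alpha=X_\beta$. So the sum of the objects
\[
(N_\alpha+X_\beta)/X_\beta\cong N_\alpha/(N_\alpha\cap X_\alpha),\qquad\alpha\in T,
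\]
is direct. It has $S^{(\aleph_1)}$ as a quotient, a contradiction.
\end{proof}

\begin{theorem}[Theorem~\ref{intro:noeth}]\label{thm:noeth}
The following are equivalent.
\begin{enumerate}
\item $X$ is hereditarily JH.
\item $\ell_S(Y/\bigcap_iY_i)\le\sum_i\ell_S(Y/Y_i)$ for every simple $S$, every $Y\subseteq X$, and every nonempty family of subobjects $Y_i\subseteq Y$.
\item Every noetherian subquotient of $X$ is JH, and $X$ has no subquotient $S^{(\aleph_1)}$ with $S$ simple.
\end{enumerate}
If $\ell_S(N)\le\aleph_0$ for all simple $S$ and noetherian $N\subseteq X$, these are also equivalent to the following.
\begin{enumerate}[start=4]
\item Every subobject of $X$ is a sum of monotypic subobjects, and $X$ has no subquotient $S^{(\aleph_1)}$ with $S$ simple.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\implies$(2): Apply Lemma~\ref{lem:count}(4), noting that $\mu_S$ and $\ell_S$ agree on $Y/\bigcap_iY_i$.

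(2)$\implies$(3): A vector space of dimension $\aleph_1$ over $D=\End(S)$ embeds in $D^{\aleph_0}$. So $S^{(\aleph_1)}$ has countably many maximal subobjects with zero intersection. Since $\ell_S(S^{(\aleph_1)})=\aleph_1$, condition (2) rules it out as a subquotient.

Now fix $S$ and a composition series of a noetherian subquotient, viewed as a chain in $\Sub(X)$. It can be written as a strictly decreasing sequence $(z_\alpha)_{\alpha\le\tau}$, with $z_\alpha=\bigwedge_{\gamma<\alpha}z_\gamma$ at limit ordinals. For $\beta\le\alpha$, let
\[
T(\beta,\alpha)=\{\gamma\mid\beta\le\gamma<\alpha,\ z_\gamma/z_{\gamma+1}\cong S\}.
\]
We show by induction on $\alpha$ that $\ell_S[z_\alpha,z_\beta]\le|T(\beta,\alpha)|$ for all $\beta\le\alpha$. The case $\beta=\alpha$ is trivial, and the successor step is Lemma~\ref{lem:count}(2).

Let $\alpha>\beta$ be a limit ordinal, and put $T=T(\beta,\alpha)$. If $T$ is cofinal in $\alpha$, then it is infinite and $z_\alpha=\bigwedge_{\gamma\in T}z_\gamma$. By (2) and induction,
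\[
\ell_S[z_\alpha,z_\beta]\le\sum_{\gamma\in T}\ell_S[z_\gamma,z_\beta]\le|T|^2=|T|.
\]
Otherwise, choose $\delta$ with $\beta\le\delta<\alpha$ which exceeds every element of $T$. By induction, $\ell_S[z_\gamma,z_\delta]=0$ for $\delta\le\gamma<\alpha$. So $\ell_S[z_\alpha,z_\delta]=0$ by (2), and $\ell_S[z_\alpha,z_\beta]=\ell_S[z_\delta,z_\beta]\le|T|$.

Taking $(\beta,\alpha)=(0,\tau)$ shows that the multiplicity of $S$ in the given series equals $\ell_S$ of the subquotient. Hence the subquotient is JH.

(3)$\implies$(1): Condition (3) passes to subquotients, so it suffices to show that $X$ is JH. For each $S$, Lemma~\ref{lem:fodor} and Proposition~\ref{prop:union} give $\mu_S(X)=\ell_S(X)$.

Finally, Theorem~\ref{thm:main}(2) shows that (1) and (3) together imply (4). Under the extra hypothesis, (4) implies that every noetherian subobject of $X$ is hereditarily JH, by the same theorem. Every noetherian subquotient of $X$ is a quotient of a noetherian subobject, so (3) follows.
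\end{proof}

\section{Examples and Discussion}\label{sec:examples}

In this section, we apply our results to two families of objects. We then give two examples which mark the limits of our hypotheses.

\subsection{Persistence modules}

Let $\mathcal C$ be a small category which is directed in the sense of \cite{HR}. This means that all endomorphisms are identities, and no two distinct objects have morphisms in both directions. Posets are examples. The pointwise finite-dimensional case of the following is \cite[Theorem~4]{HR}.

\begin{corollary}
Let $M$ be any functor from $\mathcal C$ to vector spaces over a field $\Bbbk$. Then $M$ is coarsely JH. It is hereditarily JH if and only if every $M(x)$ has countable dimension.
\end{corollary}

\begin{proof}
The finitely generated functors $\Bbbk\Hom_{\mathcal C}(x,-)$ form a generating set. Each has a unique maximal subfunctor, with quotient the simple functor $S_x$ supported at $x$. So the $S_x$ are all the simple objects, and Corollary~\ref{cor:category} applies.

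Evaluating a composition series at $x$ shows that $\ell_{S_x}(M)\le\dim M(x)$. If these dimensions are countable, then $M$ is hereditarily JH by Theorem~\ref{thm:main}(2). Conversely, the subfunctor generated by $M(x)$ has a direct sum of $\dim M(x)$ copies of $S_x$ as a quotient. If this dimension is uncountable, then $M$ has the subquotient $S_x^{(\aleph_1)}$, which is not JH by Proposition~\ref{prop:semisimple}.
\end{proof}

\subsection{Commutative noetherian rings}

Let $R$ be commutative and noetherian, and let $\fm$ be a maximal ideal. Put $S=R/\fm$, and let $E$ be the injective envelope of $S$. We use two classical facts. First, every well-ordered strictly descending chain of submodules of a finitely generated $R$-module is countable \cite{Bass}. Thus the extra hypothesis in Theorem~\ref{thm:noeth} holds for all $R$-modules. Second, $E$ is the union of the finite length submodules $(0:_E\fm^n)$ \cite{Mat}. Thus $\ell_S(E)\le\aleph_0$ by Proposition~\ref{prop:union}.

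For an $R$-module $M$, let $M(\fm)$ be the kernel of $M\to\prod_{\fn\ne\fm}M_\fn$, where $\fn$ runs over maximal ideals. An element lies in $M(\fm)$ exactly when its annihilator lies in no maximal ideal other than $\fm$. In particular, every simple subquotient of $M(\fm)$ is isomorphic to $S$.

\begin{theorem}[Theorem~\ref{intro:comm}]\label{thm:comm}
Let $M$ be an $R$-module.
\begin{enumerate}
\item If $M(\fm)$ has finite length, this length is $\mu_S(M)$. Otherwise, $\mu_S(M)$ is the least infinite $\lambda$ such that $M(\fm)$ embeds in $E^\lambda$.
\item If the $R_\fm$-module $M_\fm$ has finite length, this length is $\ell_S(M)$. Otherwise, $\ell_S(M)$ is the least infinite $\lambda$ such that $M_\fm$ has a generating set of size at most $\lambda$. In both cases, $\ell_S(M)$ is attained by a composition series.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $N=M(\fm)$. For $\fn\ne\fm$, a composition series of $M_\fn$ over $R_\fn$ is also one over $R$, with all factors $R/\fn$. By Lemma~\ref{lem:restrict}(1), $\mu_S$ therefore vanishes on every $R$-submodule of $M_\fn$. Applying Lemma~\ref{lem:count}(4) to the kernels of the maps $M\to M_\fn$ gives $\mu_S(M/N)=0$. (If $R$ is local, then $N=M$.) Lemmas~\ref{lem:count}(3) and~\ref{lem:restrict}(1) now give $\mu_S(M)=\mu_S(N)$. This settles the case of finite length.

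Otherwise, take a composition series of $N$ with $\lambda$ jumps. Then $\lambda$ is infinite by Remark~\ref{rem:elements}. For each jump $[U,V]$, extend $V\to V/U\hookrightarrow E$ to $N$. By the same remark, these maps embed $N$ in $E^\lambda$. Conversely, if $N$ embeds in $E^\lambda$ with $\lambda$ infinite, then Lemma~\ref{lem:count}(4) gives $\mu_S(N)\le\lambda\cdot\ell_S(E)\le\lambda$.

(2) Localization sends the jumps with factor $S$ in a composition series of $M$ to distinct covers in a chain of $R_\fm$-submodules of $M_\fm$. Conversely, let $U\prec V$ be $R_\fm$-submodules of $M_\fm$, with preimages $U'$ and $V'$ in $M$. Then $V'/U'$ embeds in $V/U\cong S$, and it is nonzero because it localizes to $V/U$. So a composition series of $M_\fm$ pulls back to a chain with at least as many factors $S$. We may therefore assume that $R$ is local and that $M$ has infinite length.

Let $\lambda$ be as in the statement. Then $M$ is a directed union of at most $\lambda$ finitely generated submodules, whose composition series are countable. Lemma~\ref{lem:restrict} gives $\ell_S(M)\le\lambda$. If $\lambda=\aleph_0$, every composition series attains this bound. If $\lambda$ is uncountable, we can recursively choose elements $x_\alpha$ for $\alpha<\lambda$, each outside the submodule generated by the earlier ones. By Remark~\ref{rem:elements}, a composition series through the resulting chain has at least $\lambda$ jumps.
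\end{proof}

For $M=\Z$, the least and greatest multiplicities of $\Z/p\Z$ are $0$ and $\aleph_0$. For $M=\Bbbk^{\N}$ over a field $\Bbbk$, they are $\aleph_0$ and $|\Bbbk|^{\aleph_0}$. These are the values in the examples of \cite{Bir} and \cite[Section~6.4]{HR}.

\begin{corollary}
An $R$-module $M$ is hereditarily JH if and only if $M=\bigoplus_\fm M(\fm)$ and each $M(\fm)$ is countably generated. In particular, a module over a commutative noetherian local ring is hereditarily JH if and only if it is countably generated. An abelian group is hereditarily JH if and only if it is a countable torsion group.
\end{corollary}

\begin{proof}
We use Theorem~\ref{thm:noeth}(4). By Nakayama's lemma, a finitely generated module $F\ne0$ is monotypic exactly when $F=F(\fm)$ for some $\fm$. Localizing shows that the sum of the $M(\fm)$ is always direct. So (4) implies $M=\bigoplus_\fm M(\fm)$. Lemma~\ref{lem:fodor} then gives a countably generated $Y\subseteq M(\fm)$ such that $M(\fm)/Y$ has no simple subquotient. Hence $Y=M(\fm)$.

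Conversely, suppose $M$ has the stated form. The components of an element $x\in M$ have pairwise comaximal annihilators, so they lie in $Rx$. Thus every submodule is a sum of monotypic submodules. Moreover, $M_\fm=M(\fm)_\fm$ is countably generated, so $\ell_{R/\fm}(M)\le\aleph_0$ by Theorem~\ref{thm:comm}. This gives (4).
\end{proof}

\subsection{Non-examples}

We first show that (b) does not imply (c) in Theorem~\ref{thm:main}(1) if $\L$ is only assumed to be (AB5).

\begin{example}\label{ex:cocountable}
Let $\L$ be the lattice of open sets of the cocountable topology on an uncountable set. It is distributive and (AB5). Let $\fS$ consist of all covers. A nontrivial segment $[U,V]$ with $U\ne\emptyset$ is isomorphic to a power set, so each of its prime chains has a jump. A prime chain of a nontrivial segment $[\emptyset,V]$ contains some $U$ with $\emptyset\ne U\ne V$, so it also has a jump. Thus $\fS$ is unavoidable. However, no nonempty $V$ is compact. Indeed, for distinct points $x_0,x_1,\ldots\in V$, it is the ascending union of the open sets $V\setminus\{x_k\mid k\ge n\}$.
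\end{example}

Finally, we show that Theorem~\ref{thm:noeth} fails without the noetherian hypothesis, even for a commutative local ring regarded as a module over itself.

\begin{example}\label{ex:nonnoeth}
Let $\Bbbk$ be a countable field. Let $W$ be the $\Bbbk$-algebra with basis $\{t^r\mid r\in[0,1)\}$, where $t^rt^s=t^{r+s}$ if $r+s<1$ and $t^rt^s=0$ otherwise. Every nonzero element is a unit times some $t^r$. So the ideals of $W$ form a chain, which has a jump for each $r$. Let $V$ be the countable subalgebra spanned by the $t^r$ with $r$ rational, and let $P$ be its maximal ideal.

By approximating the elements of a $\Q$-basis of $\R$ containing $1$, choose $\Q$-linear maps $\phi_n:\R\to\Q$ such that $\phi_n(1)=1$ and $\phi_n(r)\to r$ for every $r$. For $0<r<1$, let $u_r\in V^\N$ have $n$th coordinate $t^{\phi_n(r)}$ if $0<\phi_n(r)<1$, and $0$ otherwise. Let $I=\bigoplus_\N P$, and let $R\subseteq V^\N$ be the span of $1$, $I$, and the $u_r$. Modulo $I$, the elements $1$ and $u_r$ are linearly independent and multiply like the $t^r$. Hence $R$ is a ring with $R/I\cong W$. Since $I$ is nil, $R$ is local.

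Every finitely generated $R$-module is therefore monotypic. Every semisimple subquotient of $R$ is countable, because $I$ is countable and $R/I$ is uniserial. A noetherian subquotient is a finitely generated module over a noetherian quotient ring of $R$, so it is JH with countable multiplicities. Thus $R$ satisfies conditions (3) and (4) of Theorem~\ref{thm:noeth}.

On the other hand, the coordinate projections $R\to V$ have countable images, and their kernels intersect in $0$. Lemma~\ref{lem:count} gives
\[
\mu_\Bbbk(R)\le\aleph_0<2^{\aleph_0}\le\ell_\Bbbk(R/I)\le\ell_\Bbbk(R).
\]
So $R$ is not JH.
\end{example}

\end{document}
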